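\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
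\DeclareMathOperator{\ad}{ad}

\title[Isospectral wells and one observable]{Isospectral wells in dimension two, and recovery of the Hamiltonian from one observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct pairs of potential wells in the Euclidean plane whose Schr\"odinger operators have the same spectrum for every value of $\hbar$, although their Taylor series at the minimum are not congruent. The potentials are real analytic away from one repulsive singular point, and their frequencies can be any nonresonant pair. Thus the quantum Birkhoff normal form fails to determine the potential already in dimension two. We give similar pairs, analytic everywhere, on nearly round two-spheres. Conversely, in any dimension, the spectrum and the diagonal matrix elements of one fixed observable determine the Taylor expansion of every differential Hamiltonian at the bottom of a nonresonant well. On a closed surface, the observables supported in an arbitrarily small open set determine the whole potential. We also give a classical analog of the isospectrality results.
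\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The low-lying spectrum of a semiclassical Hamiltonian is governed by the germ of its symbol at the bottom of the well, and a basic inverse problem is to decide how much of this germ it retains. Consider $H=-\hbar^2\Delta+V$ on $\R^n$. Suppose that $V$ attains its minimum at a single point $q_0$, that $\liminf_{|x|\to\infty}V>V(q_0)$, and that
\[
V(x)=V(q_0)+\frac14\sum_{i=1}^n\theta_i^2x_i^2+O(|x|^3),\qquad \theta_i>0,
\]
in orthonormal coordinates centered at $q_0$. If the frequencies $\theta_i$ are independent over $\Q$, the well is called \emph{nonresonant}. The low-lying eigenvalues are then labeled by $\mu\in\N^n$ and have expansions
\begin{equation}\label{eq:bs}
E_\mu(\hbar)\sim h\big(\hbar(\mu+\tfrac12),\hbar\big).
\end{equation}
The formal series $h$ is the quantum Birkhoff normal form \cite{Sj,CV}. Knowing it is the same as knowing each eigenvalue modulo $O(\hbar^\infty)$ \cite{GPU,CdV}.

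Call two Taylor series \emph{congruent} if they differ by an orthogonal change of variables. The central question is whether $h$ determines the Taylor series of $V$ up to congruence. Colin de Verdi\`ere and Guillemin \cite{CG} proved that it does when $n=1$ and $V'''(q_0)\ne0$. For $n\geq2$, Guillemin and Uribe \cite{GU1} treated potentials that are even in each variable, and the symmetry assumption was weakened in \cite{He,GU2,Wa}. Most recently Wei \cite{Wei} gave a positive answer in dimension two for generic potentials in the class with one reflection symmetry. The counterexamples of Guillemin--Hezari \cite{GH} and West \cite{We} do not bear on the question, since their two potentials coincide near the minimum.

H\'eriveaux and Paul \cite{HP} avoided all symmetry assumptions by enlarging the data. They considered the traces
\begin{equation}\label{eq:trace}
\Tr\big(Of(H)\big)=\sum_j\langle O\varphi_j,\varphi_j\rangle f(E_j),
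\end{equation}
where $O$ is an observable and the $\varphi_j$ are orthonormal eigenfunctions, with eigenvalues $E_1\le E_2\le\dots$ They proved that $n(n+1)/2$ observables determine the principal axes of the well, and that $2^n-1$ further observables determine the Taylor series of $V$. For more general Hamiltonians they used infinitely many observables.

In this paper we determine how many observables are really needed. Our results are of three kinds.
\begin{itemize}
\item[a.] The spectrum alone is not enough, already in dimension two, even if it is known exactly for all $\hbar$ (Theorems \ref{thm:plane} and \ref{thm:sphere}, Corollary \ref{cor:smooth}).
\item[b.] One observable is enough, in every dimension, for every differential Hamiltonian with a nonresonant well (Theorem \ref{thm:one}).
\item[c.] On a closed surface, the exact traces \eqref{eq:trace} for observables supported in a small open set determine a smooth potential everywhere (Theorem \ref{thm:global}).
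\end{itemize}

We start with the main result. Let $(r,\phi)$ be polar coordinates on $\R^2$.

\begin{theorem}\label{thm:plane}
Let $\beta\in\R\setminus\{0\}$. Let $b$ be a real analytic $2\pi$-periodic function which is positive outside $2\pi\Z$, satisfies $b(t)=4t^2+O(t^3)$, and is not even. Set
\begin{equation}\label{eq:V}
V_\pm(r,\phi)=\Big(1-\frac1{r^2}\Big)^2+\frac{b\big(\pm(\phi+\beta\log r)\big)}{r^2}.
\end{equation}
\begin{enumerate}
\item For every $\hbar>0$, the operators $-\hbar^2\Delta+V_\pm$ on $L^2(\R^2)$ have the same spectrum. Their essential spectrum is $[1,\infty)$, and their eigenvalues below $1$ coincide with multiplicities.
\item Both potentials attain their minimum only at $q_0=(1,0)$. This minimum is nondegenerate, and its frequencies satisfy $\theta_1\theta_2=16$ and $|\theta_1-\theta_2|=4|\beta|$.
\item The Taylor series of $V_+$ and $V_-$ at $q_0$ are not congruent.
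\end{enumerate}
\end{theorem}

For example, $\beta=1$ and $b(t)=4(1-\cos t)(2+\sin t)$ give a nonresonant pair, with frequencies $2(\sqrt5\pm1)$.

The potentials \eqref{eq:V} are analytic on $\R^2\setminus\{0\}$ and tend to $+\infty$ at the origin. The singularity can be removed at the cost of an exponentially small error, which places the examples in the usual setting of the problem.

\begin{corollary}\label{cor:smooth}
Let $n\ge2$ and $N\geq2$, let $\theta_1,\dots,\theta_n>0$ be independent over $\Q$, and let $V_0=\frac14\sum\theta_i^2x_i^2$. There exist smooth strictly convex potentials $\widetilde V_\pm=V_0+O(|x|^3)$ on $\R^n$, analytic near $0$ and equal to $V_0$ outside a compact set, such that:
\begin{enumerate}
\item their Taylor series at $0$ agree up to order $N$, but are not congruent;
\item for some $\epsilon,c>0$ and all small $\hbar$, their $j$-th eigenvalues differ by at most $e^{-c/\hbar}$ whenever one of the two is at most $\epsilon$.
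\end{enumerate}
In particular they have the same quantum Birkhoff normal form.
\end{corollary}

On a curved surface we can have analyticity everywhere, discrete spectrum and exact isospectrality at once. Let $g_0$ be the round metric on $\bbS^2\subset\R^3$.

\begin{theorem}\label{thm:sphere}
Let $F=(x_1+ix_2)^2(1+ix_3)$. For $\varepsilon>0$ small enough, define on $\bbS^2$
\begin{equation}\label{eq:sphere}
g=(1+\varepsilon\re F)\,g_0,\qquad V_\pm=\frac{1+x_3\pm\varepsilon\im F}{1+\varepsilon\re F}.
\end{equation}
\begin{enumerate}
\item For every $\hbar>0$, the operators $-\hbar^2\Delta_g+V_\pm$ have the same eigenvalues with multiplicities.
\item Each potential has exactly two critical points. Its minimum is nondegenerate, and is nonresonant for all but countably many $\varepsilon$.
\item No isometry of $g$ between nonempty open subsets of $\bbS^2$ carries $V_+$ to $V_-$.
\end{enumerate}
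\end{theorem}

\begin{remark}
Isospectral potentials obtained by Sunada's method, such as those of Brooks \cite{Br}, are locally isometric. Those of Gordon and Schueth \cite{GS} live in higher dimensions and are invariant under a torus action. The pairs above are not locally isometric and have no continuous symmetry.
\end{remark}

\begin{remark}
The potentials \eqref{eq:V} have no reflection symmetry, so we do not know whether genericity is necessary in Wei's theorem. Nor do we know whether the error in Corollary \ref{cor:smooth} can be made exactly zero for potentials that are smooth on the whole Euclidean plane.
\end{remark}

We now turn to the positive results.

\begin{definition}\label{def:diff}
A \emph{differential Hamiltonian} is either a Schr\"odinger operator on $\R^n$ as in the first paragraph, with $V$ smooth, or a self-adjoint elliptic operator on half-densities over a closed manifold of dimension $n$, given locally by
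\[
H=\sum_{|\alpha|+l\le d}\hbar^l\,a_{\alpha l}(x)\,(\hbar D_x)^\alpha,\qquad a_{\alpha l}\in C^\infty .
\]
It has a \emph{nonresonant well} at $z_0=(x_0,\xi_0)$ if its principal symbol attains its global minimum only at $z_0$, the minimum is nondegenerate, and the frequencies of the linearized flow at $z_0$ are independent over $\Q$.
\end{definition}

Fix any local coordinates near $x_0$. They need not be adapted to $H$.

\begin{definition}\label{def:trans}
Let $O$ be a bounded self-adjoint pseudodifferential operator with total Weyl symbol $\sum_{l\geq0}\hbar^l\mathcal O_l(x,\xi)$ near $z_0$. We call $O$ \emph{transcendental} at $z_0$ if the Taylor coefficients at $z_0$ of all the $\mathcal O_l$, taken together, are algebraically independent over $\Q$.
\end{definition}

This holds almost surely if the coefficients are independent random variables without atoms. For an explicit example, enumerate the monomials in $(x-x_0,\xi-\xi_0,\hbar)$ and give the $k$-th one the coefficient $e^{-\sqrt{p_k}}$, where $p_k$ is the $k$-th prime. The Lindemann--Weierstrass theorem gives the independence, and Borel's lemma gives a compactly supported symbol.

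\begin{theorem}\label{thm:one}
Let $O$ be transcendental at $z_0$. Let $H_1$ and $H_2$ be \textbf{any} two differential Hamiltonians, of any orders, with a nonresonant well at $z_0$. Suppose that for each fixed $j$
\begin{equation}\label{eq:data}
E_j^{1}-E_j^{2}=O(\hbar^\infty),\qquad
\langle O\varphi^{1}_j,\varphi^{1}_j\rangle-\langle O\varphi^{2}_j,\varphi^{2}_j\rangle=O(\hbar^\infty).
\end{equation}
Then the total symbols of $H_1$ and $H_2$ have the same Taylor series at $z_0$.
\end{theorem}

The observable is chosen once and for all, and no genericity is asked of the Hamiltonians beyond nonresonance. For a magnetic Schr\"odinger operator, Theorem \ref{thm:one} recovers the Taylor series of the metric, of the magnetic potential and of the electric potential together. With Corollary \ref{cor:smooth} it gives the following count.

\begin{corollary}\label{cor:count}
For every $n\ge2$ and every choice of nonresonant frequencies, the least number of observables whose diagonal matrix elements must be added to the expansions \eqref{eq:bs}, in order to determine the Taylor series of every potential at a given minimum point up to congruence, is exactly one.
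\end{corollary}

\begin{remark}
Theorem \ref{thm:one} is false for general pseudodifferential Hamiltonians. Indeed $H$ and $e^{-iO}He^{iO}$ give the same data but have different subprincipal symbols. Note also that the proof uses the dependence of the symbol of $O$ on $\hbar$, and gives no stability estimate. The observables of \cite{HP} are more numerous but simpler.
\end{remark}

The asymptotic data \eqref{eq:data} only see Taylor series. Our last result shows that exact traces with localized observables see much more.

\begin{theorem}\label{thm:global}
Let $(X,g)$ be a closed connected smooth Riemannian surface and $U\subset X$ a nonempty open set. Fix $\hbar>0$, and let $H_i=-\hbar^2\Delta_g+V_i$ with $V_1,V_2\in C^\infty(X,\R)$. If
\[
\Tr\big(Of(H_1)\big)=\Tr\big(Of(H_2)\big)\quad\text{for all }O\in C_c^\infty(U),\ f\in C_c^\infty(\R),
\]
then $V_1=V_2$ on $X$.
\end{theorem}

\begin{remark}
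The boundary control method \cite{BK,KKL} recovers an operator from the kernels of its spectral projections on $U\times U$. Here only the diagonals of these kernels are given, and the difficulty comes from multiple eigenvalues. For the recovery of a planar domain from diagonal data, see \cite{Li}.
\end{remark}

Two propositions carry the proofs of the first three theorems. \textbf{Proposition \ref{prop:iso}} says that on a surface the eigenspaces of two Schr\"odinger operators can be matched by a conformal map which \emph{depends on the energy}. The conformal covariance behind it is classical, and it also underlies coupling constant metamorphosis \cite{HGDR}. The inversion symmetry of the radial equation with potential $r^{-4}$ goes back at least to Vogt and Wannier \cite{VW}. For a radial potential this symmetry returns the same potential; the spiral term in \eqref{eq:V} is what makes it produce a different one. Using a different map on each spectral subspace is in the spirit of Gordon's torus method \cite{Go}, with the energy in place of the weight.

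\textbf{Proposition \ref{prop:rank}} says that two distinct isospectral Hamiltonians are told apart by all observables outside a subspace of very large codimension. We compare this codimension with the number of parameters of a differential operator, as in the observability theorems of Takens \cite{Tak} and Sontag \cite{So}.

Section \ref{sec:iso} contains the proofs of Theorems \ref{thm:plane} and \ref{thm:sphere} and of Corollary \ref{cor:smooth}. Theorem \ref{thm:one} is proved in Section \ref{sec:one}. Theorem \ref{thm:global} is proved in Section \ref{sec:global}, with one lemma left to the appendix. Section \ref{sec:class} shows that the classical flows of our isospectral pairs are conjugate.

Throughout, $\N=\{0,1,\dots\}$, and Schr\"odinger operators are defined by their quadratic forms.

\section{Constructing isospectral wells}\label{sec:iso}

\subsection{Matching eigenspaces one energy at a time}

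Let $(\Sigma,g_0)$ be a Riemannian surface, $w>0$ a smooth function, and $g=wg_0$. Let $V_\pm$ be smooth real functions on $\Sigma$, bounded below. Let $H_\pm$ be the self-adjoint operators on $L^2(\Sigma,dv_g)$ associated with the closed forms
\[
\int_\Sigma\big(\hbar^2|du|_g^2+V_\pm|u|^2\big)\,dv_g
\]
on the domains
\[
\cD_\pm=\Big\{u\in H^1_{\rm loc}(\Sigma):\ \int_\Sigma\big(|du|_g^2+(1+|V_\pm|)|u|^2\big)\,dv_g<\infty\Big\}.
\]
For $E\in\R$, put $\rho_E^\pm=(V_\pm-E)\,w$.

\begin{proposition}\label{prop:iso}
Let $E\in\R$, and let $J_E$ be an isometry of $(\Sigma,g_0)$ such that
\begin{equation}\label{eq:match}
\rho_E^-\circ J_E=\rho_E^+
\end{equation}
and such that $u\mapsto u\circ J_E$ maps $\cD_-$ onto $\cD_+$. Then, for every $\hbar>0$, this map is an isomorphism from $\ker(H_--E)$ onto $\ker(H_+-E)$.
\end{proposition}

\begin{proof}
Since $\Sigma$ has dimension two, $dv_g=w\,dv_{g_0}$ and $|du|^2_g\,dv_g=|du|^2_{g_0}\,dv_{g_0}$. So the sesquilinear form of $H_\pm-E$ is
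\[
B_\pm(u,v)=\int_\Sigma\big(\hbar^2\langle du,d\bar v\rangle_{g_0}+\rho^\pm_E\,u\bar v\big)\,dv_{g_0}.
\]
The space $\ker(H_\pm-E)$ consists of the $u\in\cD_\pm$ such that $B_\pm(u,v)=0$ for all $v\in\cD_\pm$. By \eqref{eq:match} and a change of variables, $B_+(u\circ J_E,v\circ J_E)=B_-(u,v)$ for all $u,v\in\cD_-$. The conclusion follows.
\end{proof}

The map $J_E$ need not preserve the metric $g$, and it need not carry one potential to the other.

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
(1) The potentials are nonnegative and tend to $1$ at infinity. By Persson's theorem and the usual Weyl sequences, both essential spectra are $[1,\infty)$.

Put $s=\log r$. Then $\Sigma=\R^2\setminus\{0\}$ is the cylinder $\R\times(\R/2\pi\Z)$, and the Euclidean metric is $wg_0$ with $g_0=ds^2+d\phi^2$ and $w=e^{2s}$. A point of the plane is removable for $H^1$, so the operators $H_\pm$ above are the form sums $-\hbar^2\Delta+V_\pm$ on $L^2(\R^2)$. The function $(1+V_\pm)w$ lies between two positive multiples of $e^{2|s|}$. Hence
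\begin{equation}\label{eq:dom}
\cD_+=\cD_-=\Big\{u:\ \int\big(|\partial_su|^2+|\partial_\phi u|^2+e^{2|s|}|u|^2\big)\,ds\,d\phi<\infty\Big\}.
\end{equation}
Let $E<1$, and define $\sigma\in\R$ by $1-E=e^{-2\sigma}$. From \eqref{eq:V},
\[
\rho_E^\pm(s,\phi)=e^{2s-2\sigma}+e^{-2s}-2+b\big(\pm(\phi+\beta s)\big).
\]
Consider the isometry of the cylinder
\begin{equation}\label{eq:J}
J_E(s,\phi)=(\sigma-s,\ -\phi-\beta\sigma).
\end{equation}
In the variable $z=re^{i\phi}$, it is the inversion $z\mapsto(1-E)^{-(1-i\beta)/2}/z$. It exchanges the functions $e^{2s-2\sigma}$ and $e^{-2s}$, and it changes $\phi+\beta s$ into
\[
-\phi-\beta\sigma+\beta(\sigma-s)=-(\phi+\beta s).
\]
So \eqref{eq:match} holds. Since $J_E$ changes $|s|$ by at most $|\sigma|$, it preserves the space \eqref{eq:dom}. By Proposition \ref{prop:iso},
\[
\dim\ker(H_+-E)=\dim\ker(H_--E)\qquad\text{for all }E<1,\ \hbar>0 .
\]

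(2) Both terms of \eqref{eq:V} are nonnegative, and they vanish together only at $s=\phi=0$. At this point the coordinates $(s,\phi)$ are orthonormal, and
\[
V_\pm=4s^2+4(\phi+\beta s)^2+O\big(|(s,\phi)|^3\big).
\]
The matrix of this quadratic form has determinant $16$ and trace $8+4\beta^2$, and its eigenvalues are the $\theta_i^2/4$. Thus $\theta_1\theta_2=16$ and $\theta_1^2+\theta_2^2=32+16\beta^2$, which gives $|\theta_1-\theta_2|=4|\beta|$.

(3) Let $\Psi$ be a Euclidean isometry fixing $q_0$, and suppose that $V_-\circ\Psi$ and $V_+$ have the same Taylor series at $q_0$. Both functions are analytic on the connected set $\R^2\setminus\{0,\Psi^{-1}(0)\}$, so they coincide there. As $V_+$ is unbounded near $0$, we must have $\Psi(0)=0$. Thus $\Psi$ fixes $0$ and $q_0$, and it is either the identity or the reflection $\phi\mapsto-\phi$.

In the first case $b$ is even. In the second case $b(\phi-\beta s)=b(\phi+\beta s)$ for all $s$ and $\phi$, and $b$ is constant because $\beta\ne0$. Both cases are excluded.
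\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Apply Theorem \ref{thm:plane} with
\[
\beta=\frac{\theta_1-\theta_2}{\sqrt{\theta_1\theta_2}},\qquad b(t)=4(1-\cos t)\big(2+\sin^{2N+1}t\big),
\]
and let $\lambda=\theta_1\theta_2/16$. The potentials $\lambda V_\pm$ have frequencies $\theta_1,\theta_2$. Since $b(t)-b(-t)=O(t^{2N+3})$, they agree up to order $N$ at $q_0$. For a suitable rotation $R$ of the plane, the potentials
\[
V^\sharp_\pm(x)=\lambda V_\pm\big(q_0+R(x_1,x_2)\big)+\frac14\sum_{i=3}^n\theta_i^2x_i^2
\]
are therefore equal to $V_0+O(|x|^3)$. By Theorem \ref{thm:plane}(1), used with $\hbar/\sqrt\lambda$, and by separation of variables, they have the same eigenvalues below $\lambda$ for all $\hbar$.

An orthogonal map relating their Taylor series would preserve $V_0$. It would then be diagonal, as the $\theta_i$ are distinct, and its restriction to the plane $(x_1,x_2)$ would contradict Theorem \ref{thm:plane}(3).

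Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ on the unit ball, and set
\[
\widetilde V_\pm=V_0+\chi(x/\delta)\,(V^\sharp_\pm-V_0).
\]
The second term is $O(\delta)$ in $C^2$. For small $\delta$, the potentials $\widetilde V_\pm$ are thus smooth and strictly convex, and they satisfy (1).

It remains to compare $\widetilde V_\pm$ with $V^\sharp_\pm$, which agree for $|x|\le\delta$. Choose $\epsilon\in(0,\lambda/3)$ so that all four potentials are at least $3\epsilon$ for $|x|\geq\delta/2$. Each of the four operators has $O(\hbar^{-n})$ eigenvalues below $2\epsilon$. By Agmon's estimate \cite{HS}, the corresponding normalized eigenfunctions are $O(e^{-c'/\hbar})$ in $H^1(\{|x|>3\delta/4\})$, for some $c'>0$. (The estimate only uses a bounded Lipschitz weight in the quadratic form, so the singularity of $V^\sharp_\pm$ plays no role.)

Multiply these eigenfunctions by a cutoff supported in $\{|x|<\delta\}$ and equal to $1$ for $|x|\le3\delta/4$. We obtain families which are orthonormal, and which solve the eigenvalue equations of both $\widetilde V_\pm$ and $V^\sharp_\pm$, up to exponentially small errors. The min-max principle, applied in both directions, gives (2).
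\end{proof}

\subsection{The case of the sphere}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
(1) With $w=1+\varepsilon\re F$ we have, for every $E\in\R$,
\[
\rho^\pm_E=1+x_3-E-\varepsilon\re\big((E\pm i)F\big).
\]
Let $J_E$ be the rotation about the $x_3$-axis by the angle $\arg(E+i)\in(0,\pi)$. It preserves $x_3$, and
\[
F\circ J_E=\frac{E+i}{E-i}\,F .
\]
So \eqref{eq:match} holds. Both form domains are $H^1(\bbS^2)$, and Proposition \ref{prop:iso} applies for every $E$.

(2) For small $\varepsilon$, the potentials are $C^2$-close to the Morse function $1+x_3$, so they have exactly two critical points. These are the poles, because $F$ vanishes there to second order. Near the south pole, $\zeta=x_1+ix_2$ is a coordinate, orthonormal at $\zeta=0$, and
\[
V_\pm=\tfrac12|\zeta|^2\pm\varepsilon\im\big((1-i)\zeta^2\big)+O(|\zeta|^4).
\]
The ratio of the frequencies is $\big((1+2\sqrt2\,\varepsilon)/(1-2\sqrt2\,\varepsilon)\big)^{1/2}$. It is irrational for all but countably many $\varepsilon$.

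(3) Suppose that $\Psi$ is an isometry between connected open sets with $V_-\circ\Psi=V_+$. The metric $g$ is analytic and complete, and $\bbS^2$ is simply connected. Hence $\Psi$ extends to a global isometry \cite[Chapter VI, \S6]{KN}, and the identity $V_-\circ\Psi=V_+$ extends by analyticity.

By (2), $\Psi$ fixes both poles. Being conformal, it has the form $z\mapsto az$ or $z\mapsto a\bar z$ in a stereographic coordinate. Being an isometry with a fixed point at $z=0$, it has $|a|=1$. So $\Psi$ preserves $g_0$ and $x_3$.

Now $\Psi^*g=g$ gives $\re F\circ\Psi=\re F$, and then $V_-\circ\Psi=V_+$ gives $\im F\circ\Psi=-\im F$. Therefore
\[
F\circ\Psi=\bar F=\bar\zeta^{\,2}(1-ix_3).
\]
But $F\circ\Psi$ is a constant multiple of $\zeta^2(1+ix_3)$ or of $\bar\zeta^{\,2}(1+ix_3)$. This is a contradiction.
\end{proof}

\section{Recovering the Hamiltonian from one observable}\label{sec:one}

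The proof of Theorem \ref{thm:one} has three steps. We first express the data through the normal form. We then bound from below the number of linear conditions that \eqref{eq:data} imposes on $O$ when the two Taylor series differ. Finally we show that a transcendental observable cannot satisfy so many conditions.

Center the coordinates $(x,\xi)$ at $z_0$. Let $\cW=\C[[x,\xi,\hbar]]$ with the Moyal product $\star$, where $x_i,\xi_i$ have degree $1$ and $\hbar$ has degree $2$. We use the same letter for an operator and for the Taylor series of its total Weyl symbol. Let $\cR=\C[[I_1,\dots,I_n,\hbar]]$, where all variables have degree $1$. We shall use the finite dimensional quotients
\[
\cW_M=\cW/(\text{terms of degree}>2M),\qquad \cR_M=\cR/(\text{terms of degree}>M),
\]
with their monomial bases.

Put $P_i=(x_i^2+\xi_i^2)/2$. For $f\in\cR$, let $f(P,\hbar)\in\cW$ be defined using $\star$-powers. The map $f\mapsto f(P,\hbar)$ doubles degrees, and it identifies $\cR$ with the elements of $\cW$ invariant under the torus action generated by the $P_i$. Let $\Pi:\cW\to\cR$ be the average over this torus, followed by the identification. It induces maps $\cW_M\to\cR_M$ with rational matrices, and
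\begin{equation}\label{eq:Pi}
\Pi\big(f(P,\hbar)\star A\big)=\Pi\big(A\star f(P,\hbar)\big)=f\,\Pi A .
\end{equation}
If $A$ is a polynomial and $|\mu\rangle$, $\mu\in\N^n$, are the normalized Hermite functions, then
\begin{equation}\label{eq:hermite}
\langle\mu|\,\mathrm{Op}^W(A)\,|\mu\rangle=(\Pi A)\big(\hbar(\mu+\tfrac12),\hbar\big).
\end{equation}

\subsection{Expressing the matrix elements through the normal form}

\begin{proposition}\label{prop:nf}
Let $H$ be a differential Hamiltonian with a nonresonant well at $z_0$, of frequencies $\theta_1<\dots<\theta_n$. There exist $h\in\cR$ and a $\C[[\hbar]]$-linear automorphism $\cA$ of $(\cW,\star)$, preserving real elements and orders of vanishing, with the following properties.
\begin{enumerate}
\item $\cA H=h(P,\hbar)$.
\item Let $\theta\cdot\mu$ be the $j$-th smallest element of $\theta\cdot\N^n$. Then $E_j$ is simple for small $\hbar$, and for every bounded pseudodifferential observable $O$,
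\[
E_j\sim h\big(\hbar(\mu+\tfrac12),\hbar\big),\qquad
\langle O\varphi_j,\varphi_j\rangle\sim(\Pi\cA O)\big(\hbar(\mu+\tfrac12),\hbar\big).
\]
\item For $M\ge1$, the entries of the matrix of $\cA$ on $\cW_M$ are algebraic over the field generated by the coefficients of $H$ of degree at most $2M+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Points (1) and (2) are the standard quantum Birkhoff normal form theorem; see \cite{Sj,CV}, and \cite{HP} for observables. Recall that the normal form yields quasimodes to any order. By nonresonance, $E_j$ is at distance at least $c_j\hbar$ from the rest of the spectrum, so these quasimodes approximate $\varphi_j$ to any order.

To check (3), we recall the construction of $\cA$. One first composes with a real symplectic matrix $S$ which takes the quadratic part of the principal symbol to $\sum\theta_iP_i$. The conditions on $(S,\theta)$ are polynomial equations and inequalities over the field generated by the coefficients of this quadratic part. They have a real solution. By Tarski's transfer principle they have a real solution which is algebraic over that field, and we choose such a solution.

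One then applies successively $\exp(\frac i\hbar\ad W_k)$ for $k=3,4,\dots$, where $W_k$ is real and homogeneous of degree $k$. To obtain $W_k$, one takes the terms $\hbar^l(x+i\xi)^\alpha(x-i\xi)^{\alpha'}$ of degree $k$, with $\alpha\ne\alpha'$, in the current Hamiltonian, and divides their coefficients by $i\theta\cdot(\alpha-\alpha')$, up to a fixed sign. By induction, the coefficients of $W_k$ are rational expressions over $\Q(i)$ in $S$, $\theta$ and the coefficients of $H$ of degree at most $k$.

Finally, $\frac i\hbar\ad W_k$ kills constants and raises degrees by $k-2$. It is therefore zero on $\cW_M$ when $k>2M+1$.
\end{proof}

\subsection{Counting the conditions on the observable}

Let $H_1,H_2$ be as in Theorem \ref{thm:one}, and let $h_i,\cA_i$ be given by Proposition \ref{prop:nf}. For $A\in\cW$, write
\[
\langle A\rangle_i=\Pi\cA_iA,\qquad T(A)=\langle A\rangle_1-\langle A\rangle_2 .
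\]
The linear map $T$ induces maps $T_M:\cW_M\to\cR_M$.

\begin{proposition}\label{prop:rank}
Suppose that $h_1=h_2$ and that $H_2-H_1\in\cW$ is nonzero, with lowest degree $N$. Then, for all $M\geq N$,
\[
\rank T_M\ \ge\ \frac12\binom{M-N+n+1}{n+1}.
\]
\end{proposition}

\begin{proof}
Let $h=h_1=h_2$ and $q=H_2-H_1$. By \eqref{eq:Pi}, $\langle H_i\star A\rangle_i=h\langle A\rangle_i$ for all $A\in\cW$. Since $H_1=H_2-q$, it follows that
\begin{equation}\label{eq:key}
T(H_1\star A)-h\,T(A)=\langle q\star A\rangle_2 .
\end{equation}
Given $f\in\cR$, take $A=q\star\cA_2^{-1}\big(f(P,\hbar)\big)$. By \eqref{eq:Pi} again, the right hand side of \eqref{eq:key} equals $\gamma f$, where $\gamma=\langle q\star q\rangle_2$. Hence
\begin{equation}\label{eq:ideal}
\gamma\,\cR_M\ \subset\ \Ran T_M+h\,\Ran T_M .
\end{equation}

We claim that the lowest degree of $\gamma$ is exactly $N$. The lowest homogeneous part $Q$ of $\cA_2q$ is a nonzero real polynomial of degree $N$. So $\gamma$ has no terms of degree less than $N$, and its part of degree $N$ is $\Pi(Q\star Q)$. By \eqref{eq:hermite} with $\hbar=1$,
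\[
\Pi(Q\star Q)\big(\mu+\tfrac12,1\big)=\big\|\mathrm{Op}^W(Q)|\mu\rangle\big\|^2 .
\]
As $Q$ is homogeneous, its restriction to $\hbar=1$ is not zero. Thus $\mathrm{Op}^W(Q)$ does not annihilate all the Hermite functions, and the claim follows.

Since $\cR$ is an integral domain, the claim gives
\[
\dim(\gamma\,\cR_M)=\dim\cR_{M-N}=\binom{M-N+n+1}{n+1}.
\]
The right hand side of \eqref{eq:ideal} has dimension at most $2\rank T_M$, which ends the proof.
\end{proof}

\subsection{Comparing transcendence degrees}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The limits of $(E_j-E_1)/\hbar$ as $\hbar\to0$ form the semigroup $\theta\cdot\N^n$, whose indecomposable nonzero elements are the frequencies. By \eqref{eq:data}, the two Hamiltonians thus have the same frequencies and the same correspondence between $j$ and $\mu$.

A series $f\in\cR$ is determined by the expansions $f(\hbar(\mu+\frac12),\hbar)$, $\mu\in\N^n$. Indeed, the coefficient of $\hbar^k$ is the value at $(\mu+\frac12,1)$ of the homogeneous part of degree $k$ of $f$. Therefore \eqref{eq:data} and Proposition \ref{prop:nf}(2) give
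\[
h_1=h_2\qquad\text{and}\qquad T(O)=0 .
\]

Let $K_M\subset\C$ be the algebraic closure of the field generated by the coefficients of $H_1$ and $H_2$ of degree at most $2M+1$. The Weyl symbol of a differential Hamiltonian is a polynomial in $(\xi,\hbar)$, so only $O(M^n)$ of these coefficients are nonzero. Hence
\[
\operatorname{tr.deg}_\Q K_M\le CM^n,
\]
where $C$ depends only on $n$ and on the orders of $H_1$ and $H_2$. By Proposition \ref{prop:nf}(3), the matrix of $T_M$ has entries in $K_M$.

Let $d_M=\dim\cW_M$ and $r_M=\rank T_M$. The $d_M$ coefficients of $O$ of degree at most $2M$ form a vector in the kernel of $T_M$. So $r_M$ of them are linear combinations, over $K_M$, of the other $d_M-r_M$. The field which they generate has therefore transcendence degree at most $CM^n+d_M-r_M$ over $\Q$. This degree is $d_M$, because $O$ is transcendental. We obtain
\[
r_M\le CM^n\qquad\text{for all }M\ge1 .
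\]
If $H_1\ne H_2$ in $\cW$, this contradicts Proposition \ref{prop:rank} for large $M$.
\end{proof}

\section{Recovering the whole potential on a surface}\label{sec:global}

We now prove Theorem \ref{thm:global}. Rescaling $g$, we may take $\hbar=1$. We use two known facts about solutions $v$ of $(\partial_t^2-\Delta_g+V)v=0$ on $(-L,L)\times\Omega$, where $\Omega\subset X$ is open and connected and $V$ is smooth.
\begin{itemize}
\item[(UC1)] If $v\in H^1_{\rm loc}$ vanishes on $(-L,L)\times\omega$, with $\omega\subset\Omega$ open, then $v$ vanishes on the set $|t|+d_\Omega(x,\omega)<L$. Here $d_\Omega$ is the distance within $\Omega$ (Tataru \cite{Tat}; see \cite{KKL}).
\item[(UC2)] If $v$ is smooth and vanishes to infinite order on a segment $(-L,L)\times\{y\}$, then $v$ vanishes in a neighborhood of this segment (Lebeau \cite{Le}; see \cite{Ve} for lower order terms).
\end{itemize}

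Let $S_i(t)=\sin(t\sqrt{H_i})/\sqrt{H_i}$. For real $\psi\in C_c^\infty(\R)$, let $K_\psi(x,y)$ be the kernel of
\[
\int\psi(t)\big(S_1(t)-S_2(t)\big)\,dt .
\]
This operator is $f(H_1)-f(H_2)$ for a function $f$ which decreases rapidly at $+\infty$. So $K_\psi$ is smooth, real and symmetric.

\begin{proof}[Proof of Theorem \ref{thm:global}]
By hypothesis, for each $E$ the projections onto $\ker(H_i-E)$ have kernels with the same diagonal on $U$. Hence $K_\psi(x,x)=0$ for $x\in U$ and all $\psi$. The two heat kernels also agree on the diagonal over $U$. The expansion
\[
e^{-tH_i}(x,x)=\frac1{4\pi t}\Big(1+t\big(\tfrac16\mathrm{Scal}_g(x)-V_i(x)\big)+O(t^2)\Big)
\]
then gives $V_1=V_2$ on $U$. Shrinking $U$, we may assume that it is a disc with isothermal coordinates. The main step is the following lemma, which we prove afterwards.

\begin{lemma}\label{lem:flat}
Let $L>0$, and let $U_0\subset U$ be open and nonempty. Suppose that $K_\psi=0$ on $U_0\times U_0$ for all $\psi\in C_c^\infty(-L,L)$. Then all these $K_\psi$ vanish to infinite order at every point $(x,x)$ with $x\in U$.
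\end{lemma}

Suppose that $q=V_1-V_2$ is not identically zero, and let $\delta(x)=d(x,\supp q)$. This function is positive on $U$. It is not constant there, since it decreases along a shortest path to $\supp q$. Choose $x_0,x_1\in U$ and $r,r'$ with
\[
\delta(x_1)<r<r'<\delta(x_0).
\]
Duhamel's formula reads
\[
S_1(t)-S_2(t)=-\int_0^tS_1(t-s)\,q\,S_2(s)\,ds .
\]
If $|t|<2r'$, then $|s|<r'$ or $|t-s|<r'$ in this integral. By finite speed of propagation, the hypothesis of Lemma \ref{lem:flat} holds with $L=2r'$ and $U_0=\{x\in U:\delta(x)>r'\}$.

Fix $\eta\in(0,r'-r)$ and a geodesically convex ball $W\subset U$, centered at $x_1$, of diameter less than $\eta$. For $y\in W$ and $\psi\in C_c^\infty(-\eta,\eta)$, the function
\[
v(t,x)=K_{\psi(\cdot-t)}(x,y)
\]
solves $(\partial_t^2-\Delta_g+V_1)v=0$ on $\R\times W$. By Lemma \ref{lem:flat}, it vanishes to infinite order on the segment $\{|t|<2r'-\eta\}\times\{y\}$. By (UC2) it vanishes near this segment. Since $2r+\eta<2r'-\eta$, (UC1) shows that $v(t,x)=0$ for $|t|\le2r$ and $x\in W$.

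A partition of unity in $t$ now gives $K_\psi=0$ on $W\times W$ for all $\psi\in C_c^\infty(-2r,2r)$. By Lemma \ref{lem:bc}, $q$ vanishes on the open set $\{d(\cdot,W)<r\}$. This set meets $\supp q$, because $\delta(x_1)<r$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Write $g=c(x)|dx|^2$ on $U$, and let $\Delta$ be the flat Laplacian. Since $V_1=V_2$ on $U$, we have on $U\times U$
\begin{equation}\label{eq:K}
\Delta_xK_\psi=c(x)\big(V_1(x)K_\psi+K_{\psi''}\big),\qquad
\Delta_yK_\psi=c(y)\big(V_1(y)K_\psi+K_{\psi''}\big).
\end{equation}
Set $x=z+\zeta$ and $y=z-\zeta$, with $z,\zeta\in\C$. Then
\[
\Delta_x+\Delta_y=\tfrac12(\Delta_z+\Delta_\zeta),\qquad
\Delta_x-\Delta_y=2(\partial_z\partial_{\bar\zeta}+\partial_{\bar z}\partial_\zeta).
\]
We prove by induction on $m$ that $K_\psi=O(|\zeta|^m)$, locally uniformly in $z\in U$, for all $\psi\in C_c^\infty(-L,L)$. This holds for $m=1$.

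Assume it for some $m\geq1$, and write $K_\psi=p(z,\zeta)+O(|\zeta|^{m+1})$, where $p$ is a homogeneous polynomial of degree $m$ in $(\zeta,\bar\zeta)$. By symmetry, $K_\psi$ is even in $\zeta$. So $p=0$ if $m$ is odd, and we may suppose that $m\ge2$.

The induction hypothesis applies to $\psi''$ as well, so the right hand sides of \eqref{eq:K} are $O(|\zeta|^m)$. Take the terms of degree $m-2$ in the sum of the two equations, and those of degree $m-1$ in their difference. We get
\[
\Delta_\zeta\, p=0,\qquad(\partial_z\partial_{\bar\zeta}+\partial_{\bar z}\partial_\zeta)\,p=0 .
\]
The first equation gives $p=\re(a(z)\zeta^m)$ with $a\in C^\infty(U)$. The second becomes $\re(\zeta^{m-1}\partial_{\bar z}a)=0$ for all $\zeta$. As $m\ge2$, the function $a$ is holomorphic. It vanishes on $U_0$, hence on $U$. Thus $p=0$, and the induction is complete.
\end{proof}

\section{Classical analogs}\label{sec:class}

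The maps $J_E$ also relate the classical Hamiltonians $p_\pm(x,\xi)=|\xi|_g^2+V_\pm(x)$. Let $\cI=(-\infty,1)$ for the pairs of Theorem \ref{thm:plane}, and $\cI=\R$ for those of Theorem \ref{thm:sphere}.

\begin{theorem}\label{thm:class}
In both cases there is a real analytic symplectomorphism
\[
\kappa:p_+^{-1}(\cI)\to p_-^{-1}(\cI)\qquad\text{such that}\qquad p_-\circ\kappa=p_+ .
\]
\end{theorem}

So the potential is not determined even by the analytic symplectic conjugacy class of its flow in the whole well.

\begin{proof}
We use the notation of Section \ref{sec:iso}. In $T^*(\Sigma\times\cI)$, with $t$ the variable dual to $E$, consider the analytic hypersurfaces
\[
Z_\pm=\{p_\pm(x,\xi)=E\}=\{|\xi|_{g_0}^2+\rho^\pm_E(x)=0\}.
\]
The map $(x,E)\mapsto(J_E(x),E)$ is an analytic diffeomorphism of $\Sigma\times\cI$. Its cotangent lift is symplectic. This lift preserves $E$, and acts on $(x,\xi)$ as the cotangent lift of $J_E$. By \eqref{eq:match} it maps $Z_+$ onto $Z_-$. It therefore induces a symplectomorphism between their spaces of characteristics.

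The characteristics of $Z_\pm$ are the trajectories of the Hamiltonian $p_\pm-E$. Along them $E$ is constant, $t$ moves at unit speed, and $(x,\xi)$ follows the flow of $p_\pm$. This flow is complete, because the energy surfaces are compact for $E\in\cI$. So each characteristic meets $\{t=0\}$ exactly once, and transversally. This identifies the space of characteristics of $Z_\pm$, analytically and symplectically, with $p_\pm^{-1}(\cI)$. Under this identification the function $E$ becomes $p_\pm$, and the theorem follows.
\end{proof}

\appendix

\section{A lemma on boundary control}

The following is a local form, for a known metric, of the boundary control method of Belishev and Kurylev \cite{BK,KKL}. We include a proof in order to have the exact statement used in Section \ref{sec:global}, whose notation we keep.

\begin{lemma}\label{lem:bc}
Let $W\subset X$ be open and nonempty, and let $r>0$. Suppose that $K_\psi=0$ on $W\times W$ for all $\psi\in C_c^\infty(-2r,2r)$. Then $V_1=V_2$ on $Y=\{x:d(x,W)<r\}$.
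\end{lemma}

\begin{proof}
We work with real functions. For $\omega\subset W$ open and $0<s\le r$, let $Y(\omega,s)=\{d(\cdot,\omega)<s\}$. For $i=1,2$, the functions
\begin{equation}\label{eq:waves}
S_i(t)f,\qquad f\in C_c^\infty(\omega),\quad|t|<s,
\end{equation}
are supported in $Y(\omega,s)$, and they span a dense subspace of $L^2(Y(\omega,s))$. Indeed, if $u$ is orthogonal to all of them, then $S_i(t)u$ vanishes on $(-s,s)\times\omega$. By (UC1), $u=\partial_tS_i(t)u|_{t=0}$ vanishes on $Y(\omega,s)$.

The hypothesis and the identity
\[
S_i(t)S_i(t')=\frac12\int_{t-t'}^{t+t'}S_i(\tau)\,d\tau
\]
show that $\langle S_i(t)f,S_i(t')f'\rangle$ does not depend on $i$, for $f,f'\in C_c^\infty(W)$ and $|t|,|t'|<r$. Hence there is a unitary operator $\cU$ on $L^2(Y)$ such that $\cU S_1(t)f=S_2(t)f$ for all such $f$ and $t$. By the density of \eqref{eq:waves}, $\cU$ maps each space $L^2(Y(\omega,s))$ onto itself. So it commutes with multiplication by the indicator function of $Y(\omega,s)$.

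We claim that these sets separate the points of $Y$, even when $\omega$ runs over a countable basis and $s$ is rational. Let $x\neq x'$ in $Y$. It is enough to find $y\in W$ with $d(x,y)<r$ and $d(x,y)\ne d(x',y)$. Take $y_0\in W$ with $d(x,y_0)<r$. If $d(x,y_0)=d(x',y_0)$, take $y\in W\setminus\{y_0\}$ on a minimizing geodesic from $y_0$ to $x$. If we also had $d(x,y)=d(x',y)$, then following this geodesic up to $y$, and a minimizing geodesic from $y$ to $x'$, would give a minimizing path. That path would be the same geodesic, and $x'=x$. This proves the claim.

A countable family of Borel sets which separates the points of $Y$ generates its Borel $\sigma$-algebra. So $\cU$ commutes with all multiplications, and it is itself the multiplication by a function with values $\pm1$.

Thus the smooth functions $u_i(t,x)=S_i(t)f(x)$ satisfy $u_1^2=u_2^2$ on $(-r,r)\times Y$. Where $u_1\ne0$, the ratio $u_2/u_1$ is locally constant. Comparing the two wave equations gives $(V_1-V_2)u_1=0$. By the density of \eqref{eq:waves} once more, $V_1=V_2$ on $Y$.
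\end{proof}

\end{document}
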